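\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{propo}{Proposition}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{Complete integrable systems whose first integrals\\ separate the orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A globally periodic rational map of $\K^k$ ($\K=\R$ or $\C$) has $k$ functionally independent rational first integrals, but their common level sets usually contain several orbits. We prove that the $k$ integrals can be chosen so that they determine every orbit of maximal period whose coordinates are algebraic of bounded degree over the field of coefficients. These integrals have coefficients in that field and no poles on the good set. If the period is prime or $k=2$, and poles are allowed away from the points considered, then $k$ integrals separate the shorter orbits as well. In general the bound on the degree cannot be removed.
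\end{abstract}

\noindent{\sl PACS numbers} 02.30.Ik, 05.45.-a, 02.10.De.

\noindent{\sl Keywords:} Globally periodic maps, complete integrability, first integrals, forbidden set, separating invariants, $q$-adic points.

\bigskip

The complete integrability of globally periodic systems was established by Cima, Gasull and Ma\~nosa \cite{CGM}, who obtained first integrals by evaluating symmetric polynomials along the orbits. Ma\~nosa \cite{M} showed that a globally periodic rational map of $\K^k$ has $k$ functionally independent rational first integrals, together with unconfined singularities and zero algebraic entropy. As explained there, one asks for $k$ integrals, and not for $k-1$ as for flows, because their values should determine the orbit. Independence, however, only makes the generic level set finite. For $F(x,y)=(-x,-y)$, the integrals $x^2$ and $y^2$ do not distinguish the orbits of $(1,1)$ and $(1,-1)$.

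Invariant theory provides the known remedies, and they use more integrals. By the primitive element theorem, $k+1$ of them separate the orbits outside a hypersurface, and a generic projection shows that $2k+1$ separate all orbits (see \cite[Th.~6.1]{Ke}). With only $k$ integrals there are obstructions. They separate the generic complex orbits only if the field of first integrals is purely transcendental. This fails for an involution of $\C^3$ whose quotient is birational to a smooth cubic threefold \cite{CG}. For a finite linear group, $k$ polynomial invariants separate all complex orbits only if the group is generated by reflections \cite{Du}; see \cite{DJ,R} for sharper bounds and nonlinear actions. Over non-closed fields, the minimal number of separating invariants has been found for finite fields \cite{KLR}, and bounds on their degrees are given in \cite{Do}.

The first objective of this letter is to show that these obstructions disappear for initial conditions that are rational, or algebraic of bounded degree: exactly $k$ integrals then determine every orbit of maximal period, with no exceptional hypersurface (Proposition~\ref{main}). This strengthens \cite[Prop.~1(a)]{M} in every dimension and for every period. To our knowledge it is new even for general linear periodic maps. We first fix some notation.

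Let $F$ be a rational map of $\K^k$, and let $p\geq1$ be minimal with $F^p={\rm Id}$. Its \textsl{singular set} is the zero set of its denominators, and its \textsl{forbidden set} is the union of the preimages of the singular set. The \textsl{good set} $\G\subset\C^k$ is the complement of both; we include complex points also when $\K=\R$. A \textsl{first integral} is a rational function $I$ with $I\circ F=I$.

Let $L\subset\K$ be any finitely generated field containing the coefficients of $F$. For $d\geq1$, let $L_d\subset\C$ be the compositum of all the extensions of $L$ of degree at most $d$, and put $\G(L_d)=\G\cap L_d^k$. For example, if $L=\Q$ then $L_1=\Q$, and $L_2$ is generated by the square roots of all the integers.

\begin{propo}\label{main}
For every $d\geq1$ there is a $k$-tuple $I=(I_1,\dots,I_k)$ of first integrals of $F$, with coefficients in $L$, having the following properties.

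\noindent (a) The $I_i$ are regular on all of $\G$.

\noindent (b) Their differentials are independent at every $\bx\in\G(L_d)$ of minimal period $p$. In particular, the $I_i$ are functionally independent.

\noindent (c) For every such $\bx$,
$$\{\by\in\G(L_d):\ I(\by)=I(\bx)\}=\{\bx,F(\bx),\dots,F^{p-1}(\bx)\}.$$
\end{propo}

\noindent\textbf{Proof.} We reduce the statement to Proposition~\ref{inj} below. A point is in $\G$ if and only if its first $p$ iterates, starting with itself, avoid the singular set. Hence $\G$ is a smooth affine variety over $L$, and $F$ is an automorphism of it. The quotient $Y=\G/\langle F\rangle$ is a normal affine variety over $L$, and the geometric fibres of $\varpi:\G\to Y$ are the orbits. Let $Z\subset Y$ be the image of the points of period less than $p$. It is a proper closed subset, and over $U=Y\setminus Z$ the map $\varpi$ is \'etale, so $U$ is smooth.

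By Cassels' theorem \cite{Ca}, $L$ embeds in $\Q_q$ for infinitely many primes $q$. Fix such an embedding with $q>d!+1$. The field $\Q_q$ has finitely many extensions of degree at most $d$, and their compositum $\Omega$ is a finite Galois extension. They are tamely ramified, so by Abhyankar's lemma the ramification index of $\Omega$ divides $d!$, and is less than $q-1$. The embedding of $L$ extends to an embedding $L_d\subset\Omega$.

Let $\varphi:Y\to\A^k$ be given by Proposition~\ref{inj}, and put $I=\varphi\circ\varpi$. Then (a) is clear. Statement (b) holds because $\varpi$ is \'etale at $\bx$ and $\varphi$ is \'etale at $\varpi(\bx)\in U(\Omega)$. If $I(\by)=I(\bx)$, then $I(\by)\neq0$, so $\varpi(\by)\in U(\Omega)$. Hence $\varpi(\by)=\varpi(\bx)$, which is (c). \qed

\medskip

As an example, take $F=-{\rm Id}$ and $L=\Q$. In the plane, the integrals $x^2+2y^2$ and $xy$ separate the rational orbits, since they describe squaring in $\Q(\sqrt2)$. They do not distinguish $(\sqrt2,0)$ from $(0,1)$. Proposition~\ref{main} gives, for any $k$ and $d$, $k$ even polynomials over $\Q$ that separate all the orbits in $L_d^k$.

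The same map shows that the bound on the degree is needed. Polynomials that separate all the algebraic orbits separate all the complex ones, by the Nullstellensatz, and this takes at least $2k-1$ of them \cite{DJ}. Restricting to real points does not help. If three even real polynomials separated the real algebraic orbits in $\R^3$, then by Tarski's principle they would separate all the real orbits. By invariance of domain, the non-orientable manifold $\R P^2\times\R$ would then be an open subset of $\R^3$.

\medskip

The second objective of this letter is to give the construction behind Proposition~\ref{main}. It works on any normal affine variety. As in the Darboux-type method of \cite{M}, it starts from the equations of the hypersurfaces that the orbits have to avoid.

Two ingredients are borrowed. One is that a compact $q$-adic manifold is a disjoint union of balls \cite{S}, on which continuous functions are uniform limits of polynomials \cite{Ka}. The other is the use of injective power maps, and of constants lying in different power classes, familiar from work on polynomial injections \cite{Co,P}. The difficulty here is that the set on which we need injectivity is not compact, and that denominators are not allowed.

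\begin{propo}\label{inj}
Let $L\subset\Q_q$ be a subfield, and let $\Omega$ be a finite Galois extension of $\Q_q$ with ramification index $e<q-1$. Let $Y$ be a normal affine variety over $L$ of pure dimension $k\geq1$. Let $Z\subset Y$ be a nowhere dense closed subset, defined over $L$ and containing the singular points, and put $U=Y\setminus Z$. Then there is a morphism $\varphi:Y\to\A^k$ over $L$ such that:

\noindent (i) $\varphi=0$ on $Z$, and no component of $\varphi$ vanishes at a point of $U(\Omega)$;

\noindent (ii) $\varphi$ is injective on $U(\Omega)$, and \'etale at each of its points.
\end{propo}

\noindent\textbf{Proof.} Let $\Gamma={\rm Gal}(\Omega/\Q_q)$, let $v:\Omega^*\to\mathbb Z$ be the normalized valuation, and let $\m$ be its maximal ideal. Since $e<q-1$, the logarithm is an isometric isomorphism $1+\m\to\m$. Thus, if $E$ is a power of $q$, the $E$-th powers in $1+\m$ are exactly the elements of $1+E\m$. If $D$ is a multiple of the order of the multiplicative group of the residue field, we also have
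\begin{equation}\label{units}
|\rho^E-1|\geq|E|\,|\rho-1|,\qquad |\rho^D-1|\leq|D|\,|\rho-1|\qquad\text{whenever }|\rho|=1.
\end{equation}

\step{Step 1: the boundary.} Let $\hat Y$ be the normalization of a projective closure of $Y$. Its hyperplane section at infinity $H$ is ample and has support $\hat Y\setminus Y$. Blow up the closure of $Z$ and resolve singularities \cite{Ko}, without changing $U$, so that the complement of $U$ becomes a simple normal crossing divisor. Then blow up the points lying on $k$ of its branches, next the strict transform of the locus lying on $k-1$ branches, and so on down to two branches.

We obtain $\pi:X\to\hat Y$ over $L$, with $X$ smooth and projective and
$$X\setminus U=\Delta_1\cup\dots\cup\Delta_k .$$
Here $\Delta_1$ comes from the original divisor, and $\Delta_i$ from the locus with $i$ branches. Each $\Delta_i$ is a smooth divisor, possibly empty or disconnected, and their sum has simple normal crossings.

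As $\pi$ is a composition of blow-ups, there is an effective divisor $B$ with $-B$ relatively ample and $\pi^{-1}(Z)\subset{\rm supp}\,B\subset X\setminus U$. Let $A$ be a very ample multiple of $m\pi^*H-B$, with $m$ large. We regard sections of multiples of $A$ as rational functions. They are regular on $\pi^{-1}(Y)$ and vanish on $\pi^{-1}(Z)$. Since $Y$ is normal, they are regular functions on $Y$ that vanish on $Z$.

\step{Step 2: charts.} Embed $X$ in $\PP^N$ by $A$. This gives the compact set $X(\Omega)$ its standard ultrametric, and gives the sections of multiples of $A$ their standard pointwise norm $\|\cdot\|$. Both are $\Gamma$-invariant.

For $y\in X(\Omega)$, choose rational functions $z_1,\dots,z_k$, defined over the field $\Q_q(y)$, such that $z=(z_1,\dots,z_k)$ is \'etale at $y$ and $z_i$ is a local equation of $\Delta_i$ at $y$. If $y\notin\Delta_i$, this means that $z_i$ is a unit at $y$. The sheaf $\OO(A)$ is generated near $y$ by a monomial $z^{-\alpha}$, with $\alpha\in\mathbb Z^k$ and $\alpha_i=0$ if $y\notin\Delta_i$. Since $A$ is ample, some section $b$ of some $nA$, defined over $\Q_q(y)$, does not vanish at $y$ and satisfies $bz_i\in H^0(nA-\Delta_i)$ for all $i$.

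On a small ball $P$ centred at $y$, the map $z$ is bi-Lipschitz onto its image. Moreover, $z_i$, $z^{-\alpha}$ and $b$ generate their respective sheaves at every point of $P$, and $\|z^{-\alpha}\|$ and $\|b\|$ are constant on $P$. We also take $P$ disjoint from its translates by the elements of $\Gamma$ that move $y$.

Make these choices $\Gamma$-equivariantly. Two balls are nested or disjoint, so by compactness
$$X(\Omega)=P_1\sqcup\dots\sqcup P_s,$$
where $\Gamma$ permutes the balls $P_\nu$ together with their data $z_{i\nu}$ and $b_\nu$. After taking powers, all the $b_\nu$ are sections of the same multiple of $A$.

\step{Step 3: peak sections and labels.} Let $Q$ be the norm form, in an integral basis, of the unramified extension of $\Omega$ of degree $N+1$. Then $\|Q\|=1$ on $X(\Omega)$, so this compact set lies in the affine variety $\{Q\neq0\}$. By \cite{Ka}, the characteristic function of $P_\nu$ can be approximated, with error less than $1$, by a regular function on that variety. Clearing denominators gives sections $a_\nu$ of a common multiple of $A$ with $\|a_\nu\|=1$ on $P_\nu$ and $\|a_\nu\|<1$ elsewhere. Replacing $a_\nu$ by $\prod_{\gamma\in\Gamma}\gamma(a_{\gamma^{-1}\nu})$ makes this family equivariant.

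Put $f_\nu=a_\nu^{n'}b_\nu$ with $n'$ large, and put $g_{i\nu}=f_\nu z_{i\nu}$. Replace $A$ by the multiple of which the $f_\nu$ are sections, rescaling the $\alpha_\nu$ accordingly. Then $g_{i\nu}\in H^0(A-\Delta_i)$, and on $P_\nu$:
\begin{itemize}
\item $f_\nu$ generates $\OO(A)$, and $g_{i\nu}$ generates $\OO(A-\Delta_i)$;
\item $f_\nu=u_\nu z_\nu^{-\alpha_\nu}$, where $u_\nu$ is regular and $|u_\nu|$ is a nonzero constant;
\item $\sup|f_\mu/f_\nu|<1$ for every $\mu\neq\nu$.
\end{itemize}

Next choose distinct $c_\nu\in1+\m$ with $c_{\gamma\nu}=\gamma(c_\nu)$. For this, take in each $\Gamma$-orbit one index $\nu$ and a primitive element $c_\nu\in1+\m$ of the fixed field of its stabilizer, these elements being pairwise non-conjugate. Fix a power $E$ of $q$ so large that no $c_\mu/c_\nu$ with $\mu\neq\nu$ lies in $1+E\m$. The $c_\nu$ then represent different classes of $\Omega^*/(\Omega^*)^E$.

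\step{Step 4: the map.} For $D=r!$ with $r$ large, define
$$\varphi_i=\sum_{\nu=1}^s c_\nu f_\nu^{D-E}g_{i\nu}^E\ \in H^0(DA-E\Delta_i),\qquad i=1,\dots,k.$$
On $P_\nu$ we have
\begin{equation}\label{local}
\varphi_i=c_\nu f_\nu^{D}z_{i\nu}^E\,(1+\varepsilon_{i\nu}),
\end{equation}
where
$$\varepsilon_{i\nu}=\sum_{\mu\neq\nu}\frac{c_\mu}{c_\nu}\Big(\frac{f_\mu}{f_\nu}\Big)^{D-E}\Big(\frac{g_{i\mu}}{g_{i\nu}}\Big)^{E}.$$
Call a function on a ball \textsl{$\eta$-small} if its supremum and its Lipschitz constant are less than $\eta$. The quotients above are regular at every point of $P_\nu$, hence bounded and Lipschitz, and $\sup|f_\mu/f_\nu|<1$. So, given $\eta>0$, for large $r$ all the $\varepsilon_{i\nu}$ are $\eta$-small and $|D|<\eta$.

The sections $\varphi_i$ are $\Gamma$-invariant, so they are defined over $\Q_q$. As $L$ is dense in $\Q_q$, we may replace them by nearby sections defined over $L$. Any section of $DA-E\Delta_i$, divided by $f_\nu^Dz_{i\nu}^E$, is regular on $P_\nu$. Hence (\ref{local}) still holds after this replacement, with $\eta$-small $\varepsilon_{i\nu}$. For $\eta<1$, statement (i) now follows from Step~1 and (\ref{local}).

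\step{Step 5: injectivity.} Below, $C\geq1$ denotes a constant that does not depend on $D$, and we choose $\eta$ with $C\eta<|E|$. Let $y,y'\in U(\Omega)$ satisfy $\varphi(y)=\varphi(y')$. Since $E$ divides $D$, formula (\ref{local}) shows that each $\varphi_i$ maps $P_\nu\cap U$ into $c_\nu(\Omega^*)^E$. So $y$ and $y'$ lie in the same ball, and we drop its index. Put
$$\rho_i=z_i(y')/z_i(y),\qquad \sigma=f(y')/f(y).$$
Then
\begin{equation}\label{ratio}
\frac{\varphi_i(y')}{\varphi_i(y)}=\rho_i^E\,\sigma^D\,\frac{1+\varepsilon_i(y')}{1+\varepsilon_i(y)},\qquad
\sigma=\frac{u(y')}{u(y)}\,\rho^{-\alpha}.
\end{equation}
Taking valuations gives $Ev(\rho_i)+Dv(\sigma)=0$ and $v(\sigma)=-\sum_i\alpha_iv(\rho_i)$. Therefore $(E-D\sum_i\alpha_i)\,v(\sigma)=0$. Since $D>E>0$, the first factor is nonzero, so $\sigma$ and all the $\rho_i$ are units.

Let $\delta=\max_i|\rho_i-1|$. The distance from $y$ to $y'$ is at most $C\delta$, and so is $|\sigma-1|$. By (\ref{units}), the product of the two factors following $\rho_i^E$ in (\ref{ratio}) differs from $1$ by at most $C\eta\delta$. On the other hand, $|\rho_i^E-1|\geq|E|\delta$ for some $i$. The ultrametric inequality gives
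\begin{equation}\label{lower}
\max_i\left|\frac{\varphi_i(y')}{\varphi_i(y)}-1\right|\geq|E|\,\delta .
\end{equation}
The left side is zero. Hence $\delta=0$, so $z(y)=z(y')$ and $y=y'$.

Finally, the proof of (\ref{lower}) only used that $y$ and $y'$ lie in the same ball and that the $\rho_i$ are units. It therefore applies to every $y'$ close to a given $y\in U(\Omega)$. This shows that the differential of $\varphi$ at $y$ is injective, and completes the proof of (ii). \qed

\medskip

The integrals of Proposition~\ref{main} vanish on all the orbits of period less than $p$. A variation of the same method separates these orbits too, still with $k$ integrals, in two cases. Both cover the $5$-periodic Lyness map $(x,y)\mapsto(y,(1+y)/x)$ discussed in \cite{M}. The price is that the integrals may have poles at points of $\G$ outside $\G(L_d)$.

\begin{propo}\label{all}
Assume that $p$ is prime or that $k=2$. For every $d\geq1$ there are $k$ first integrals of $F$, with coefficients in $L$ and regular at every point of $\G(L_d)$, whose common level sets in $\G(L_d)$ are exactly the orbits.
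\end{propo}

\noindent\textbf{Proof.} Take $q$ and $\Omega$ as in the proof of Proposition~\ref{main}. By equivariant resolution \cite{Ko}, $\G$ is open in a smooth projective variety over $L$ to which $F$ extends as an automorphism. Let $\hat Y$ be the quotient of this variety by $F$.

Choose a hypersurface section $H$ of $\hat Y$, defined over $L$, with no $\Omega$-points. One is given by the norm form of a number field in which $q$ is inert and whose degree is large and prime to $[\Omega:\Q_q]$. Then $Y=\hat Y\setminus H$ is affine and $Y(\Omega)=\hat Y(\Omega)$ is compact. It suffices to find a morphism $\psi:Y\to\A^k$ over $L$ that is injective on $Y(\Omega)$.

\step{The boundary.} Let $Z$ be the singular locus of $Y$, let $U=Y\setminus Z$, and let $Z_j$ be the $j$-dimensional part of $Z$, for $0\leq j\leq k-2$. If $k=2$, then $Z$ is finite. If $p$ is prime, linearize $F$ at its fixed points. In both cases the $Z_j$ are smooth and disjoint, and along $Z_j$ the variety $Y$ is \'etale locally the product of $\A^j$ and an isolated singularity.

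Resolve $\hat Y$ by a procedure that commutes with smooth morphisms \cite[Th.~3.36]{Ko}. The resolution has the same local product structure. So, over $Z_j$, at most $k-j$ branches of the exceptional divisor meet at a point, and all their intersections are smooth over $Z_j$. The further blow-ups of Step~1 preserve this smoothness and arrange the exceptional divisor over $Z_j$ into $k-j$ smooth divisors. We assign these to $\Delta_{j+1},\dots,\Delta_k$. Define $A$ as in Step~1. The divisor $\pi^*H$ has no $\Omega$-points, so Steps~2--5 apply unchanged.

\step{Functions on the singular locus.} Apply Proposition~\ref{inj} to each smooth variety $Z_j$ with $j\geq1$. By the Chinese remainder theorem, there are regular functions $t_1,\dots,t_k$ on $Y$, defined over $L$ and with $t_k=0$, such that:
\begin{itemize}
\item for $j\geq1$, the restriction of $(t_1,\dots,t_j)$ to $Z_j$ is injective on $Z_j(\Omega)$, and is \'etale with nonzero components at each point of $Z_j(\Omega)$;
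\item $t_1$ is injective on $Z_0(\Omega)$, with values outside the compact set $t_1(Z_1(\Omega))$.
\end{itemize}
Choose also regular functions $h_i$ over $L$, equal to $1$ on $Z_j$ for $j\geq i$ and to $0$ on $Z_j$ for $j<i$.

Say that a ball has \textsl{type $j$} if its centre lies over $Z_j$. In Step~2 we take the balls so small that each one meets only those branches of the exceptional divisor that pass through its centre. On a ball of type $j$ we take $z_i=t_i$ for $i\leq j$, which is possible by the smoothness noted above. We also require $|t_i|$ to be constant and $|1-h_i|<1$ on that ball, for $i\leq j$. Construct $\varphi$ from these charts.

With $D$ now fixed, choose a regular function $\kappa_1$ over $L$ that agrees to high order with the constant $t_1(x)$ at each geometric point $x$ of $Z_0$. Put $\kappa_i=0$ for $i\geq2$. For large $n$, define
$$w_i=(1-h_i^n)^n,\qquad \tau_i=(1-w_i)\,t_i+w_i\kappa_i .$$
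On a ball of type $j\geq i$ we have $\tau_i=z_i(1+\varepsilon_i')$, with $\varepsilon_i'$ $\eta$-small. On every other ball, $\tau_i$ is a regular multiple of $f^Dz_i^E$, except that on a ball of type $0$ this holds for $\tau_1$ only after subtracting a constant.

\step{The map.} Put $\psi_i=\varphi_i+q^M\tau_i$, where $M$ is large and $Me\equiv D/2\pmod D$. On $Z_j$ with $j\geq1$ we get $\psi=q^M(t_1,\dots,t_j,0,\dots,0)$, and on $Z_0$ we get $\psi=q^M(t_1,0,\dots,0)$. So $\psi$ is injective on $Z(\Omega)$. The last component $\psi_k=\varphi_k$ vanishes on $Z$ and at no point of $U(\Omega)$.

It remains to consider $y,y'\in U(\Omega)$ with $\psi(y)=\psi(y')$. The value of $\psi_k$ shows that they lie in the same ball. If that ball has type $0$ or misses the exceptional divisor, then for large $M$ each $\psi_i$ has the form (\ref{local}) up to an additive constant, and Step~5 gives $y=y'$.

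Suppose that the ball has type $j\geq1$. For $i>j$, the function $\psi_i$ again has the form (\ref{local}). Since $\alpha_i=0$ and $|z_i|$ is constant for $i\leq j$, the valuation argument of Step~5 shows that $\sigma$ and all the $\rho_i$ are units. For $i\leq j$ we have
$$\psi_i=cf^Dz_i^E(1+\varepsilon_i)+q^Mz_i(1+\varepsilon_i').$$
By the choice of $M$, the valuations of these two terms differ by at least $D/2$ minus a constant independent of $D$. Hence, if $D$ was taken large enough, the quotient $R$ of the smaller term by the larger satisfies $|R|<\eta$. The same term is larger at $y$ and at $y'$, because $|\sigma|=1$. Also $|R(y')/R(y)-1|\leq C\delta$.

Consequently, for every $i$, the quotient $\psi_i(y')/\psi_i(y)$ equals $\rho_i^E$ or $\rho_i$ times a factor within $C\eta\delta$ of $1$. Inequality (\ref{lower}) follows for $\psi$, and so $y=y'$. \qed

\medskip

In conclusion, the number of first integrals in the definition of complete integrability is enough to determine the orbits of maximal period of a globally periodic rational map, provided that the initial conditions are algebraic of bounded degree. This holds even when the field of first integrals is not purely transcendental. The proof of Proposition~\ref{main} applies without change to any finite group acting faithfully on a smooth irreducible affine variety over $L$. In particular, every finite subgroup of ${\rm GL}_k(L)$ has $k$ polynomial invariants over $L$ that separate its free orbits in $L_d^k$.

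The results have limits. They refine only the integrability statement of \cite{M}, not those on singularities and entropy, and they give no bound on the degrees of the integrals. We do not know whether Proposition~\ref{all} holds for composite periods when $k\geq3$. On $\Omega$-points the number $k$ cannot be lowered, by the implicit function theorem. Lowering it on $L$-points is a Diophantine problem of a different kind. For the identity map of $\Q^2$ it is essentially Friedman's question on polynomial injections, to which Poonen \cite{P} gave a positive answer under the Bombieri--Lang conjecture.

\end{document}
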